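\documentclass[11pt]{article}

\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\hs}{$d$-\textsc{Hitting-Set}}
\newcommand{\dhs}{$d$-\textsc{Decision-Hitting-Set}}
\newcommand{\bis}{\textnormal{BIS}}
\newcommand{\gpis}{\textnormal{GPIS}}
\newcommand{\gpise}{\textnormal{GPISE}}
\newcommand{\Read}{\textnormal{\textsc{Read}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pre}[theo]{Proposition}
\newtheorem{cl}[theo]{Claim}
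\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Observation}

\title{Tight query bounds for hitting set using a subset query}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the parameterized query complexity of \textsc{Hitting-Set} in $d$-uniform hypergraphs, up to a constant factor, for every fixed $d\ge 2$. The hypergraph has $n$ vertices and is accessed through the Generalized $d$-partite Independent Set oracle (\gpis), which tells whether some hyperedge meets each of $d$ given disjoint vertex sets. Bishnu, Ghosh, Kolay, Mishra and Saurabh (ISAAC'18 and JCSS'23) gave randomized algorithms that find a minimum hitting set of size at most $k$ with $\tOh_d(k^d\log n)$ queries, and decide whether one exists with $\tOh_d(\min\{k^d\log n,k^{2d^2}\})$ queries. They conjectured that the two complexities are $\widetilde\Theta_d(k^d\log n)$ and $\widetilde\Theta_d(k^d)$, respectively.

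We show that the randomized query complexity is $\Theta_d(k^d+k\log n)$ for the search problem and $\Theta_d(k^d)$ for the decision problem. This refutes the first conjecture and proves the second with no logarithmic factor. We also show that the deterministic query complexity of both problems is $\Theta_d(k^d+k^{d-1}\log n)$. All three bounds hold for every $k\ge1$ and $n\ge k+d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A query algorithm for a hypergraph problem knows the vertices of its input, and learns about the hyperedges only from an oracle. Its cost is the number of questions it asks. For a parameterized problem, one wants to know how much of this cost is due to the parameter and how much is due to the size of the input.

Bishnu, Ghosh, Kolay, Mishra and Saurabh~\cite{BGKMS} studied this question for \textsc{Hitting-Set}. The hitting sets of size at most $k$ in a $d$-uniform hypergraph are determined by about $k^d$ of its hyperedges, and locating one hyperedge with yes/no questions takes about $\log n$ of them. Their upper bound is essentially the product of these two numbers, while their lower bound is the first number alone. In this paper we close the gap. An algorithm needs to pay the price of $\log n$ only about $k$ times if it is randomized, and about $k^{d-1}$ times if it is deterministic. Everything else can be done with $\Oh_d(k^d)$ queries.

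\subsection{The query model}

Let $\cH$ be a $d$-uniform hypergraph with a known set $U(\cH)$ of $n$ vertices and an unknown set $\cF(\cH)$ of hyperedges. Throughout, $d\ge2$, $k\ge1$ and $n\ge k+d$, and logarithms are to base $2$. The notations $\Oh_d$, $\Omega_d$ and $\Theta_d$ hide factors that depend on $d$ only. A tilde additionally hides factors polylogarithmic in $k$. We use two oracles from~\cite{BGKMS}.

\begin{description}
\item[\emph{Generalized $d$-partite independent set oracle} (\gpis).] A query is a tuple $(A_1,\dots,A_d)$ of pairwise disjoint non-empty subsets of $U(\cH)$. The answer is \textsc{Yes} if some hyperedge has a vertex in every $A_i$, and \textsc{No} otherwise.
\item[\emph{Generalized $d$-partite independent set edge oracle} (\gpise).] The queries are the same, but each \textsc{Yes} comes with one such hyperedge, chosen by the oracle.
\end{description}

For $d=2$, \gpis{} is the bipartite independent set oracle (\bis) of Beame et al.~\cite{BHRRS}. As in~\cite{BGKMS}, we count queries in the worst case and do not charge for computation.

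\subsection{Problem definition and our results}

\noindent\fbox{\begin{minipage}{0.96\textwidth}
\hs\\
\textbf{Input:} A positive integer $k$, the set $U(\cH)$, and oracle access to a $d$-uniform hypergraph $\cH$.\\
\textbf{Output:} A minimum hitting set of $\cH$ if $\cH$ has a hitting set of size at most $k$, and \textsc{No} otherwise.
\end{minipage}}

\medskip
In \dhs{} we only have to tell whether a hitting set of size at most $k$ exists. Our results are the following.

\begin{theo}[Upper bounds]\label{theo:upper}
\leavevmode
\begin{itemize}
\item[(i)] A deterministic algorithm solves \hs{} with $\Oh_d(k^d+k^{d-1}\log n)$ \gpis{} queries.
\item[(ii)] A randomized algorithm solves \dhs{} with $\Oh_d(k^d)$ \gpis{} queries.
\item[(iii)] A randomized algorithm solves \hs{} with $k\log n+\Oh_d(k^d)$ \gpis{} queries, or with $\Oh_d(k^d)$ \gpise{} queries.
\end{itemize}
The randomized algorithms err with probability at most $2^{-k-1}$.
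\end{theo}

\begin{theo}[Lower bounds]\label{theo:lower}
\leavevmode
\begin{itemize}
\item[(i)] Every deterministic algorithm for \dhs{} makes $\Omega_d(k^d+k^{d-1}\log n)$ \gpis{} queries.
\item[(ii)] Every algorithm for \hs{} with success probability at least $2/3$ makes $\Omega_d(k^d+k\log n)$ \gpis{} queries, and also at least $k\log(n/k)-1$ \gpis{} queries.
\end{itemize}
\end{theo}

Together with the $\Omega\bigl(\binom{k+d}{d}\bigr)$ lower bound of~\cite{BGKMS}, these theorems give the last column of Table~\ref{tab:results}. They also show that, for fixed $d$ and $k$, the randomized \gpis{} complexity of \hs{} is $k\log n$ up to an additive constant.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Problem & Oracle & Upper bound in~\cite{BGKMS} & This paper\\
\hline
Decision, randomized & \gpis & $\tOh_d(\min\{k^d\log n,\,k^{2d^2}\})$ & $\Theta_d(k^d)$\\
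Search, randomized & \gpis & $\tOh_d(k^d\log n)$ & $\Theta_d(k^d+k\log n)$\\
Search, randomized & \gpise & $\tOh_d(k^d)$ & $\Theta_d(k^d)$\\
Both, deterministic & \gpis & not considered & $\Theta_d(k^d+k^{d-1}\log n)$\\
\hline
\end{tabular}
\caption{The query complexity of hitting set in $d$-uniform hypergraphs.}
\label{tab:results}
\end{table}

The concluding section of~\cite{BGKMS} makes two conjectures about \gpis{} queries. One is that \dhs{} has complexity $\widetilde\Theta_d(k^d)$, and Theorem~\ref{theo:upper}(ii) proves it. The other is that \hs{} has complexity $\widetilde\Theta_d(k^d\log n)$, and Theorem~\ref{theo:upper}(iii) refutes it. For example, when $\log n=k^{d-1}$ the complexity is $\Theta_d(k^d)$, whereas the conjecture predicts $\widetilde\Theta_d(k^{2d-1})$. That conjecture would have separated \gpis{} from \gpise. The separation is nevertheless true: for fixed $d$, the ratio of the two randomized complexities is unbounded exactly when $(\log n)/k^{d-1}$ is unbounded.

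The main work is in Theorem~\ref{theo:upper}(i). The randomized algorithms run it on a hashed copy of the input, using the hashing step of~\cite[Section~4]{BGKMS}. We point out that running the search algorithm of~\cite{BGKMS} on their hashed copy already gives $\tOh_d(k^d)$ for the decision problem. That route cannot give $\Oh_d(k^d)$, since it extracts about $k^d$ hyperedges at a cost of about $\log k$ queries each.

\subsection{Related works}

To our knowledge, the bounds of~\cite{BGKMS} were the best known for these problems. Their search algorithm builds on the sampling method of Chitnis et al.~\cite{CCEHMMV}. Most other work on \bis{} and \gpis{} concerns counting and sampling edges~\cite{BHRRS,DLM}. The advantage of an oracle that returns a witness was studied by Ron and Tsur~\cite{RT} for set size estimation, and recently by Chanda et al.~\cite{CDGM} for hyperedge estimation. Parameterized query complexity in other models was studied by Iwama and Yoshida~\cite{IY} for property testing, and by Terao and Mori~\cite{TM} for quantum queries.

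In kernelization, Abu-Khzam~\cite{AbuKhzam} used crown reductions to shrink \hs{} to $\Oh_d(k^{d-1})$ vertices. Our Lemma~\ref{lem:shrink} is a query-efficient counterpart of his reduction, and uses the same kind of exchange argument. It replaces the maximum matching computation by a truncated ascending auction in the style of Demange, Gale and Sotomayor~\cite{DGS}. Sheng and Xiao~\cite{SX} recently gave a randomized kernel with $\Oh_d(k\log^3k)$ vertices for $d\ge3$. Kernelization algorithms may read the whole input, so these results do not by themselves bound the number of queries.

Gonen, Langberg and Sprintson~\cite{GLS} studied group testing when the hidden set belongs to a known family $\cB$ of sets of size at most $k$. Vorobyev~\cite{Vorobyev} showed that $\Oh(\log|\cB|+k)$ adaptive tests suffice. Our Lemma~\ref{lem:read} is a variant in which the hidden set may lie outside the family, and we prove it using the alphabetic codes of Gilbert and Moore~\cite{GM}. The principal new step of this paper is the construction of families of size $2^{\Oh_d(k)}$ to which this tool can be applied.

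\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects notation and two search routines. Section~\ref{sec:det} presents the deterministic algorithm, and Section~\ref{sec:rand} derives the randomized algorithms from it. The lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and definitions}

We write $[m]=\{1,\dots,m\}$, $U=U(\cH)$ and $T+v=T\cup\{v\}$. A set \emph{hits} a family if it meets every member, and $\tau(\cH)$ is the least size of a set that hits $\cF(\cH)$. If $\tau(\cH)\le k$, an \emph{optimal solution} is a hitting set of $\cH$ of size $\tau(\cH)$. If $\tau(\cH)>k$, there are no optimal solutions. A query in which some $A_i$ is empty is answered \textsc{No} without consulting the oracle.

The \emph{link} of a set $T$ of $d-1$ vertices is
\[
L_T=\{v\in U\setminus T: T+v\in\cF(\cH)\}.
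\]
A \emph{test} on a hidden set $L$ asks whether $L\cap A\neq\emptyset$, for a set $A$ of our choice. A test on $L_T$ costs one \gpis{} query, whose parts are $A\setminus T$ and the $d-1$ singletons of $T$.

We need two standard facts.

\begin{pre}[Bounded search tree, see~\cite{book}]\label{pre:branch}
A family of sets of size at most $d$ has at most $d^k$ inclusion-minimal hitting sets of size at most $k$.
\end{pre}

Indeed, branching to depth $k$ on the elements of a member that is not yet hit gives a tree with at most $d^k$ leaves, and each such hitting set appears at a leaf.

\begin{pre}[Bollob\'as~\cite{Bollobas}, see also~\cite{book}]\label{pre:rep}
There is a subfamily $\cR\subseteq\cF(\cH)$ with $|\cR|\le\binom{k+d}{d}$ such that every set of size at most $k$ that hits $\cR$ also hits $\cF(\cH)$.
\end{pre}

\subsection{Technical preliminary}

Our first routine is a deterministic form of the edge-finding routine of~\cite{BGKMS}. It is derandomized with perfect hash families, as in color coding~\cite{AYZ}.

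\begin{obs}\label{obs:find}
Let $T,Z\subseteq U$ be disjoint, with $|T|<d$. With $\Oh_d(\log n)$ \gpis{} queries we can deterministically find a hyperedge that contains $T$ and avoids $Z$, or learn that there is none.
\end{obs}

\begin{proof}
Let $r=d-|T|$ and $V=U\setminus(T\cup Z)$. A random coloring $V\to[r]$ is injective on a given $r$-set with probability $r!/r^r\ge e^{-r}$. For $t=\lfloor re^r\ln n\rfloor+1$ we have $n^r(1-e^{-r})^t<1$. So we can fix $t$ colorings such that every $r$-subset of $V$ is colored injectively by one of them. For each coloring, query its $r$ color classes together with the singletons of $T$. The required hyperedge exists if and only if some answer is \textsc{Yes}. Given a query with answer \textsc{Yes}, we shrink its parts to singletons, one after another, by binary search. This takes at most $d\lceil\log n\rceil$ further queries.
\end{proof}

Our second routine learns a hidden set if it is contained in a member of a given family, and gives up cheaply if it is not.

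\begin{lem}\label{lem:read}
Let $W$ be a known non-empty set, and let $\cB$ be a known non-empty family of subsets of $W$, each of size at most $k$. There is a deterministic procedure $\Read(L,\cB)$ that makes at most
\[
\log|\cB|+\log|W|+5k+4
\]
tests on an arbitrary hidden set $L\subseteq W$, and returns a set $P\subseteq L$ with one of the following outcomes.
\begin{itemize}
\item \emph{Success:} $P=L$.
\item \emph{Failure:} no member of $\cB$ contains $P$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a linear order on $W$. We first recall weighted binary search~\cite{GM}. Suppose that $A\subseteq W$ meets $L$, and that the elements $x\in A$ have weights $p(x)>0$ of sum at most $1$. We claim that $x^*=\min(L\cap A)$ can be found with at most $\log(1/p(x^*))+2$ tests. Place consecutive intervals of lengths $p(x)$ in $[0,1)$, in the order of $A$, and let $c(x)$ be the midpoint of the interval of $x$. One test on $\{x\in A:c(x)<\theta\}$ decides whether $c(x^*)<\theta$. So we can bisect $[0,1)$ repeatedly, keeping the half that contains $c(x^*)$, until only one midpoint remains. Every other midpoint is at distance more than $p(x^*)/2$ from $c(x^*)$. Hence $\lceil\log(1/p(x^*))\rceil+1$ bisections suffice.

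Let $\cD$ be the family of all subsets of members of $\cB$. For $P\subseteq W$, let $w(P)$ be the number of members of $\cD$ that have $P$ as an initial segment. Then $w(\emptyset)=|\cD|\le2^k|\cB|$, and $w(P)\ge1$ if and only if $P\in\cD$.

The procedure starts with $P=\emptyset$ and works in rounds. At the start of each round, $P\in\cD$ and $P$ is an initial segment of $L$. Let $A$ be the set of elements of $W$ that come after all elements of $P$, and test $A$. If $L\cap A=\emptyset$, return $P$ with success. Otherwise find $x^*=\min(L\cap A)$ using the weights
\[
p(x)=\frac{w(P+x)}{2w(P)}+\frac1{2|W|}\qquad(x\in A).
\]
Their sum is at most $1$, because $\sum_{x\in A}w(P+x)\le w(P)$. If $P+x^*\notin\cD$, return $P+x^*$ with failure. Otherwise start the next round with $P+x^*$.

There are at most $k+1$ rounds. The last round takes at most $4+\log|W|$ tests. Every other round takes at most $4+\log\bigl(w(P)/w(P+x^*)\bigr)$ tests, and these logarithms telescope to at most $\log w(\emptyset)\le k+\log|\cB|$.
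\end{proof}

\section{Deterministic algorithm for \hs}\label{sec:det}

This section proves the following statement.

\begin{theo}[Stronger form of Theorem~\ref{theo:upper}(i)]\label{theo:det}
A deterministic algorithm lists all optimal solutions with $\Oh_d(k^d+k^{d-1}\log n)$ \gpis{} queries.
\end{theo}

The proof has three ingredients.
\begin{enumerate}
\item A greedy search for sunflowers reduces the problem to one about $\Oh_d(k^{d-1})$ hidden links. We can then afford $\Oh_d(k+\log n)$ tests per link.
\item An auction finds a set $W$ of $\Oh_d(k^{d-1})$ vertices that contains every optimal solution. It discovers at most two new vertices per link on average. After this step, $n$ plays no role.
\item Learning a link of size $k$ inside $W$ could still cost about $k\log k$ tests. We instead call \Read{} on each link at most twice, with families of size $2^{\Oh_d(k)}$. After the first pass, a set of size $k$ can contain only $\Oh(\sqrt k)$ of the links that remain unknown. This lets us list $2^{\Oh_d(k)}$ candidates that include all optimal solutions. The second pass checks all the candidates at once.
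\end{enumerate}

\subsection{Frames}

\begin{defi}[Frames, cores and stems]
A \emph{frame} for $\cH$ is a pair $(\cC,\cT)$ of families of vertex sets, called \emph{cores} and \emph{stems} respectively, such that
\begin{itemize}
\item every core has at most $d-1$ vertices, and every stem has exactly $d-1$ vertices;
\item every hyperedge contains a core or a stem; and
\item every optimal solution hits $\cC$.
\end{itemize}
A set $S$ \emph{violates} a stem $T$ if $S\cap T=\emptyset$ and $L_T\not\subseteq S$. It is \emph{feasible} if it hits $\cC$ and violates no stem.
\end{defi}

Note that $S$ violates $T$ exactly when $S$ misses some hyperedge containing $T$. So every feasible set is a hitting set of $\cH$, and every optimal solution is feasible. A violated stem can be repaired with a single vertex, however large its link is. This gives the following exchange property.

\begin{obs}\label{obs:exchange}
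Let $(\cC,\cT)$ be a frame and let $S$ be an optimal solution. If $S'\subseteq S$ hits $\cC$ and violates at most $t$ stems, then $|S\setminus S'|\le t$.
\end{obs}

\begin{proof}
Stems are non-empty because $d\ge2$. Add to $S'$ one vertex of each stem that it violates. The resulting set is feasible, so $|S|=\tau(\cH)\le|S'|+t$.
\end{proof}

We construct a frame by following the recursion in the proof of the sunflower lemma~\cite{ER}.

\begin{lem}\label{lem:frame}
A frame with $|\cC|+|\cT|=\Oh_d(k^{d-1})$ can be found deterministically with $\Oh_d(k^{d-1}\log n)$ \gpis{} queries.
\end{lem}

\begin{proof}
Start with $\cT_0=\{\emptyset\}$, and with $\cC,\cT_1,\dots,\cT_{d-1}$ empty. For $i=0,\dots,d-2$, process each $T\in\cT_i$ as follows. Using Observation~\ref{obs:find}, greedily collect hyperedges $F\supseteq T$ whose \emph{petals} $F\setminus T$ are pairwise disjoint. Stop when $k+1$ have been collected or no more can be added. If $k+1$ have been collected, put $T$ in $\cC$. Otherwise, put $T+v$ in $\cT_{i+1}$ for every vertex $v$ of every collected petal. At the end, set $\cT=\cT_{d-1}$.

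The members of $\cT_i$ have size $i$. A hitting set that misses a core must meet $k+1$ disjoint petals, so every optimal solution hits $\cC$. Suppose that a hyperedge $F$ contains some $T\in\cT_i\setminus\cC$ with $i\le d-2$. The collection for $T$ is maximal, so $F$ meets one of its petals, and hence $F$ contains a member of $\cT_{i+1}$. By induction, every hyperedge contains a core or a stem.

Finally, $|\cT_i|\le(dk)^i$. This bounds the size of the frame, and shows that Observation~\ref{obs:find} is used at most $(k+1)\sum_{i\le d-2}(dk)^i=\Oh_d(k^{d-1})$ times.
\end{proof}

\subsection{Algorithm for \hs{} via frames}

The next lemma confines the problem to a small set of vertices.

\begin{lem}[Proof in Section~\ref{sec:shrink}]\label{lem:shrink}
With $\Oh_d\bigl(k^{d-1}(\log n+\log^2(2k))\bigr)$ \gpis{} queries we can deterministically find a frame $(\cC,\cT)$ and a set $W\subseteq U$ such that
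\begin{itemize}
\item[(a)] $|\cC|+|\cT|+|W|=\Oh_d(k^{d-1})$, and
\item[(b)] $W$ contains every core, every stem, the link of every stem, and every optimal solution.
\end{itemize}
\end{lem}

Take such a frame and such a set $W$. Write $\cT=\{T_1,\dots,T_M\}$ and $L_j=L_{T_j}$, and put $q=\lceil\sqrt k\,\rceil$. We now describe the families used in the two passes.

In the first pass we handle $j=1,\dots,M$ in order, and the call for $j$ returns a set $P_j\subseteq L_j$. The family for this call is built from the sets returned earlier, whether those calls succeeded or failed:
\begin{equation}\label{eq:first}
\cB_j=\Bigl\{B=R\cup\bigcup_{i\in I}P_i\ :\ I\subseteq[j-1],\ |I|\le q,\ R\subseteq W,\ |R|\le q,\ |B|\le k\Bigr\}.
\end{equation}
It is non-empty, since it contains $\emptyset$.

Let $J$ be the set of indices whose call fails in the first pass. For $j\notin J$ we know $L_j$. So for every $I\subseteq J$ we know the family
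\[
\cG_I=\cC\ \cup\ \{T_j:j\in J\setminus I\}\ \cup\ \{T_j+v: j\in[M]\setminus J,\ v\in L_j\}.
\]
Its members are subsets of $W$ of size at most $d$. The family for the second pass is
\begin{equation}\label{eq:second}
\cB^*=\left\{B=S_0\cup R\ :\
\begin{array}{l}
S_0\text{ is an inclusion-minimal hitting set of }\cG_I\\
\text{for some }I\subseteq J\text{ with }|I|\le q,\\
R\subseteq W,\ |R|\le q,\ |B|\le k
\end{array}\right\}.
\end{equation}
Algorithm~\ref{algo:det} puts these steps together.

\begin{algorithm}[ht]
\caption{Deterministic algorithm for \hs}\label{algo:det}
\KwIn{The integer $k$, the set $U(\cH)$, and \gpis{} access to $\cH$.}
\KwOut{All optimal solutions, or \textsc{No} if there are none.}
Find $\cC$, $\cT=\{T_1,\dots,T_M\}$ and $W$ by Lemma~\ref{lem:shrink}, and set $J=\emptyset$\;
\For{$j=1,\dots,M$}{
Let $P_j$ be the set returned by $\Read(L_j,\cB_j)$, with $\cB_j$ as in~\eqref{eq:first}\;
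If the call failed, add $j$ to $J$\;
}
Compute $\cB^*$ as in~\eqref{eq:second}. If it is empty, report \textsc{No} and stop\;
\For{$j\in J$}{
Run $\Read(L_j,\cB^*)$\;
}
Report the smallest feasible members of $\cB^*$, or \textsc{No} if no member is feasible\;
\end{algorithm}

Its correctness rests on the following lemma.

\begin{lem}[Proof in Section~\ref{sec:cand}]\label{lem:cand}
Every optimal solution belongs to $\cB^*$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{theo:det}]
We first check that the last line of Algorithm~\ref{algo:det} needs no queries. Let $B\in\cB^*$ and $j\in[M]$. If a call on $L_j$ succeeded in either pass, we know $L_j$. Otherwise the second call failed, and so $L_j\not\subseteq B$. In both cases we know whether $B$ violates $T_j$. Hence we know which members of $\cB^*$ are feasible.

Every feasible member of $\cB^*$ is a hitting set of size at most $k$. By Lemma~\ref{lem:cand}, every optimal solution is a feasible member of $\cB^*$. So the output is correct.

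It remains to count queries. An $m$-set has at most $(m+1)^q$ subsets of size at most $q$. With Proposition~\ref{pre:branch}, this gives
\[
|\cB_j|\le(M+1)^q(|W|+1)^q\qquad\text{and}\qquad|\cB^*|\le d^k(M+1)^q(|W|+1)^q.
\]
Since $M$ and $|W|$ are $\Oh_d(k^{d-1})$, the logarithm of each bound is $\Oh_d(k+\sqrt k\log(2k))=\Oh_d(k)$. By Lemma~\ref{lem:read}, each of the at most $2M$ calls to \Read{} makes $\Oh_d(k)$ queries. So the two passes cost $\Oh_d(k^d)$ queries. As $\log^2(2k)=\Oh(k)$, the first line costs $\Oh_d(k^d+k^{d-1}\log n)$ queries.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shrink}}\label{sec:shrink}

Start with the frame $(\cC,\cT)$ of Lemma~\ref{lem:frame}. Let $m=|\cT|$, let $X$ be the union of all cores and stems, and let $\ell=\lfloor\log k\rfloor+1$, so that $2^\ell>k$.

\paragraph{The auction.}
Each vertex $v\in U\setminus X$ has a \emph{price} $\pi(v)$, initially $0$. For a stem $T$, let
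\[
\lambda(T)=\min\{\pi(v):v\in L_T\setminus X\},
\]
where the minimum of the empty set is $\infty$. Each stem owns two \emph{tokens}, which are initially free. While there is a free token, we choose one, say with owner $T$, and make the following \emph{move}.
\begin{itemize}
\item[(i)] For $p=0,\dots,\ell-1$, test whether $L_T$ meets the set of vertices of price $p$. If all answers are negative, discard the token permanently and end the move.
\item[(ii)] Otherwise we have learned $\lambda(T)$, and $\lambda(T)<\ell$. By binary search among the vertices of price $\lambda(T)$, find one such vertex $v\in L_T$.
\item[(iii)] If there is a token on $v$, whoever owns it, remove it and make it free. Place the chosen token on $v$, and increase $\pi(v)$ by one.
\end{itemize}
When no token is free, put
\[
W=X\cup\{v\in U\setminus X:\pi(v)>0\}.
\]

\begin{cl}\label{cl:cost}
The auction ends after $\Oh_d\bigl(k^{d-1}(\log n+\log^2(2k))\bigr)$ queries, and $|W|\le|X|+2m$.
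\end{cl}

\begin{proof}
Between moves, each vertex of positive price carries exactly one token. So there are at most $2m$ such vertices. Prices never exceed $\ell$, and each move either raises a price or discards a token. Hence there are at most $2m(\ell+1)$ moves, each of which makes $\ell$ tests in step~(i). At most $2m$ moves search among the vertices of price $0$, at a cost of at most $\lceil\log n\rceil$ tests each. Every other search is among at most $2m$ vertices, and costs at most $\lceil\log(2m)\rceil$ tests. The bound follows from $m=\Oh_d(k^{d-1})$.
\end{proof}

\begin{cl}\label{cl:inside}
Every optimal solution is contained in $W$.
\end{cl}

\begin{proof}
Prices never decrease, so neither does $\lambda(T)$. Just after a token of $T$ is placed on $v$ we have $\pi(v)\le\lambda(T)+1$, and $\pi(v)$ does not change while the token stays there. A token of $T$ is discarded only when $\lambda(T)\ge\ell$. From now on, $\pi$ and $\lambda$ denote the final values. We conclude the following.
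\begin{quote}
$(*)$\quad If $\lambda(T)<\ell$, then the tokens of $T$ lie on two distinct vertices of $L_T\setminus X$, each of price at most $\lambda(T)+1$.
\end{quote}

Let $S$ be an optimal solution. Every stem $T$ disjoint from $S$ has $L_T\subseteq S$. For $t\ge0$, put
\[
D_t=\{T\in\cT:T\cap S=\emptyset,\ \lambda(T)\le t\}.
\]
For $t<\ell$, let $Y_t$ be the set of vertices that carry a token of a stem in $D_t$. No vertex carries two tokens. So by $(*)$ we have $|Y_t|=2|D_t|$ and $Y_t\subseteq S\setminus X$, and all prices in $Y_t$ are at most $t+1$.

The set $S\setminus Y_t$ agrees with $S$ on $X$, so it hits $\cC$. Suppose that it violates a stem $T$. Then $T\cap S=\emptyset$, so $L_T\subseteq S$, and therefore $L_T$ meets $Y_t$. Thus $T\in D_{t+1}$. Observation~\ref{obs:exchange} now gives
\[
2|D_t|=|Y_t|\le|D_{t+1}|\qquad(0\le t<\ell).
\]
It follows that $2^\ell|D_0|\le|Y_{\ell-1}|\le|S|\le k$. As $2^\ell>k$, we get $D_0=\emptyset$.

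Finally, consider $S\cap W$. It also agrees with $S$ on $X$, so it hits $\cC$. A stem that it violates is disjoint from $S$ and has a vertex of $S\setminus W$ in its link. That vertex has price $0$, so the stem lies in $D_0$. Hence $S\cap W$ violates no stem, and Observation~\ref{obs:exchange} gives $S\setminus W=\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Run the auction. Then, for each stem $T$, test whether $L_T$ meets $U\setminus W$, and if it does, move $T$ from $\cT$ to $\cC$. By Claim~\ref{cl:inside}, no optimal solution contains the link of a moved stem. So every optimal solution meets every moved stem, and the new pair is again a frame. It satisfies~(b) by construction and Claim~\ref{cl:inside}. Property~(a) and the query bound follow from Lemma~\ref{lem:frame} and Claim~\ref{cl:cost}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cand}}\label{sec:cand}

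We return to the notation of Algorithm~\ref{algo:det}. The first pass may fail on many links. The next claim shows that few of them fit together in a set of size $k$.

\begin{cl}\label{cl:few}
If $|S|\le k$, then fewer than $q$ indices $j\in J$ satisfy $L_j\subseteq S$.
\end{cl}

\begin{proof}
Suppose that $j_1<\dots<j_q$ are such indices. Put $Z_0=\emptyset$ and $Z_t=P_{j_1}\cup\dots\cup P_{j_t}$ for $t\in[q]$. Each $Z_t$ is a subset of $S$, so $|Z_t|\le k$.

Assume that $|Z_t\setminus Z_{t-1}|\le q$ for some $t$. Taking $I=\{j_1,\dots,j_{t-1}\}$ and $R=Z_t\setminus Z_{t-1}$ in~\eqref{eq:first} shows that $Z_t\in\cB_{j_t}$. But $Z_t$ contains $P_{j_t}$, which is impossible because the call for $j_t$ failed. So $|Z_t\setminus Z_{t-1}|>q$ for every $t\in[q]$. This gives $|Z_q|>q^2\ge k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
Let $S$ be an optimal solution, and let $I=\{j\in J:L_j\subseteq S\}$. By Claim~\ref{cl:few}, $|I|<q$.

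The set $S$ hits $\cG_I$. Indeed, it meets every core and every hyperedge, and for $j\in J\setminus I$ it meets $T_j$ because it does not contain $L_j$. So we can choose an inclusion-minimal hitting set $S_0\subseteq S$ of $\cG_I$.

By the definition of $\cG_I$, the set $S_0$ hits $\cC$ and violates no stem $T_j$ with $j\notin I$. By Observation~\ref{obs:exchange}, the set $R=S\setminus S_0$ has size at most $|I|<q$. Also $R\subseteq W$, by Lemma~\ref{lem:shrink}(b). Hence $S=S_0\cup R\in\cB^*$.
\end{proof}

\section{Randomized algorithms for \dhs{} and \hs}\label{sec:rand}

\begin{theo}[Restatement of Theorem~\ref{theo:upper}(ii) and (iii)]\label{theo:rand}
With error probability at most $2^{-k-1}$, we can solve \dhs{} with $\Oh_d(k^d)$ \gpis{} queries, and \hs{} with either $k\log n+\Oh_d(k^d)$ \gpis{} queries or $\Oh_d(k^d)$ \gpise{} queries.
\end{theo}

As in~\cite[Section~4]{BGKMS}, we color the vertices at random so that those of a representative subfamily get distinct colors. We solve the problem on the colors by Theorem~\ref{theo:det}. Then we recover one vertex for each color in the solution, and only this last step depends on $n$.

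\begin{proof}[Proof of Theorem~\ref{theo:rand}]
Let $\rho=d\binom{k+d}{d}$ and $N=2^k\rho^2$, and choose a uniformly random function $h:U\to[N]$. Let $\widehat\cH$ be the $d$-uniform hypergraph on $[N]$ with
\[
\cF(\widehat\cH)=\{h(F):F\in\cF(\cH),\ |h(F)|=d\}.
\]
A \gpis{} query $(A_1,\dots,A_d)$ to $\widehat\cH$ has the same answer as the query $(h^{-1}(A_1),\dots,h^{-1}(A_d))$ to $\cH$. So we can run Algorithm~\ref{algo:det} on $\widehat\cH$. Since $\log N=\Oh_d(k)$, this costs $\Oh_d(k^d)$ queries.

The image of a hitting set of $\cH$ is a hitting set of $\widehat\cH$, so $\tau(\widehat\cH)\le\tau(\cH)$. If Algorithm~\ref{algo:det} reports \textsc{No}, we report \textsc{No}, and this is always correct. Otherwise it gives a minimum hitting set $\widehat S$ of $\widehat\cH$, with $|\widehat S|\le k$.

For the analysis, fix $\cR$ as in Proposition~\ref{pre:rep}, independently of $h$, and let $V$ be the union of its members. Then $|V|\le\rho$, so $h$ fails to be injective on $V$ with probability at most $\binom\rho2/N\le2^{-k-1}$.

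\begin{cl}\label{cl:lift}
If $h$ is injective on $V$, then $\cH$ has an optimal solution $S$ that $h$ maps bijectively onto $\widehat S$.
\end{cl}

\begin{proof}
Let $S=V\cap h^{-1}(\widehat S)$, so that $|S|\le|\widehat S|\le k$. For each $F\in\cR$, the set $h(F)$ is a hyperedge of $\widehat\cH$ and therefore meets $\widehat S$. Thus $S$ hits $\cR$, and hence it hits $\cF(\cH)$. Now
\[
\tau(\cH)\le|S|\le|\widehat S|=\tau(\widehat\cH)\le\tau(\cH),
\]
so equality holds throughout.
\end{proof}

For \dhs, we report \textsc{Yes} whenever $\widehat S$ is found. Claim~\ref{cl:lift} gives the required error bound.

For \hs, we do the following for each color $c\in\widehat S$. Since $\widehat S$ is a minimum hitting set, $\widehat\cH$ has a hyperedge $\widehat F$ with $\widehat F\cap\widehat S=\{c\}$. We find one by applying Observation~\ref{obs:find} to $\widehat\cH$, with $\Oh_d(\log N)=\Oh_d(k)$ queries. The color classes $h^{-1}(c')$, for $c'\in\widehat F$, form a query to $\cH$ with answer \textsc{Yes}. We shrink the part $h^{-1}(c)$ to a single vertex $u_c$ by binary search, keeping the other parts fixed. This takes at most $\lceil\log n\rceil$ \gpis{} queries. Alternatively, we make one \gpise{} query, and let $u_c$ be the vertex of color $c$ in the returned hyperedge. We output $\{u_c:c\in\widehat S\}$.

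Suppose that $h$ is injective on $V$, and take $S$ from Claim~\ref{cl:lift}. The vertex $u_c$ is the only vertex of color $c$ in some hyperedge $F$ of $\cH$ with $h(F)=\widehat F$. The other vertices of $F$ have colors outside $\widehat S$, so they are not in $S$. Since $S$ meets $F$, we get $u_c\in S$. The output therefore consists of $|\widehat S|=|S|$ distinct vertices of $S$, and so it equals $S$.

The recovery step uses $k\log n+\Oh_d(k^2)$ \gpis{} queries, or $\Oh_d(k^2)$ \gpise{} queries. As $d\ge2$, the theorem follows.
\end{proof}

\section{Lower bounds for \dhs{} and \hs}\label{sec:lower}

\begin{theo}[Restatement of Theorem~\ref{theo:lower}]\label{theo:lower2}
Let $d\ge2$, $k\ge1$ and $n\ge k+d$. Consider an algorithm that makes at most $Q$ \gpis{} queries on every $d$-uniform hypergraph with vertex set $[n]$.
\begin{itemize}
\item[(i)] If it is deterministic and solves \dhs, then $Q=\Omega_d(k^d+k^{d-1}\log n)$.
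\item[(ii)] If it solves \hs{} with probability at least $2/3$, then $Q\ge k\log(n/k)-1$ and $Q=\Omega_d(k^d+k\log n)$.
\end{itemize}
\end{theo}

The term $k^d$ is due to Bishnu et al.~\cite{BGKMS}, who state their bound for $k\ge d$. We include a short proof, with their hard instances, that covers all $k$.

\begin{pre}[\cite{BGKMS}]\label{pre:kd}
An algorithm that solves \dhs{} with probability at least $2/3$ makes at least $\frac13\binom{k+d}{d}\ge\frac{k^d}{3\,d!}$ queries, even with the \gpise{} oracle.
\end{pre}

\begin{proof}
Let the hyperedges of $\cK$ be all the $d$-subsets of $[k+d]$, and let $\cK-F$ be obtained by deleting the hyperedge $F$. Then $\tau(\cK)=k+1$ and $\tau(\cK-F)\le k$. Let the oracle always return the lexicographically first valid hyperedge. With the same random bits, the runs on $\cK$ and $\cK-F$ are identical unless $F$ is returned during the run on $\cK$. So in the run on $\cK$, each $F$ is returned with probability at least $1/3$. Summing over $F$ gives the bound.
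\end{proof}

For part~(i) we simulate queries by two-party communication, as in~\cite{EdenR,BGKMS}. Our instances contain $\Theta_d(k^{d-1})$ pairs of vertices such that identifying any one pair lowers $\tau$. A deterministic algorithm has to certify that every pair is distinct.

\begin{proof}[Proof of Theorem~\ref{theo:lower2}(i)]
Write $k+1=2a+b$ with $b\in\{0,1\}$, and put
\[
m=\binom{a+d-2}{d-1},\qquad n_0=2(a+d-2)+d,\qquad s=\lceil\sqrt n\,\rceil.
\]
Since $k/2\le a\le k$, we have $m=\Theta_d(k^{d-1})$. If $n<(2m+n_0)^2$, then $\log n=\Oh_d(k)$, and the result follows from Proposition~\ref{pre:kd}. So assume that $n\ge(2m+n_0)^2$. Then $ms+n_0\le(2m+n_0)\sqrt n\le n$. Hence we can fix pairwise disjoint subsets $X,X',F_0,V_1,\dots,V_m$ of $[n]$ with
\[
|X|=|X'|=a+d-2,\qquad|F_0|=d,\qquad|V_1|=\dots=|V_m|=s.
\]
Let $T_1,\dots,T_m$ and $T'_1,\dots,T'_m$ be the $(d-1)$-subsets of $X$ and of $X'$, respectively.

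Alice and Bob receive vectors $\mathbf x$ and $\mathbf y$ in $V_1\times\dots\times V_m$. Alice holds the hyperedges $T_i+x_i$ for $i\in[m]$, and also $F_0$ if $b=1$. Bob holds the hyperedges $T'_i+y_i$ for $i\in[m]$. Let $\cH(\mathbf x,\mathbf y)$ consist of all these hyperedges.

\begin{obs}\label{obs:hard}
We have $\tau(\cH(\mathbf x,\mathbf y))>k$ if and only if $x_i\ne y_i$ for all $i\in[m]$.
\end{obs}

\begin{proof}
Suppose that $x_i=y_i$. Take $(X\setminus T_i)\cup(X'\setminus T'_i)\cup\{x_i\}$, together with one vertex of $F_0$ if $b=1$. This is a hitting set of size $2(a-1)+1+b=k$.

Suppose now that $x_i\ne y_i$ for all $i$. Then each $x_i$ and each $y_i$ lies in exactly one hyperedge. So in a hitting set we may replace $x_i$ by a vertex of $T_i$, and $y_i$ by a vertex of $T'_i$. The resulting set meets every $(d-1)$-subset of $X$, so it has at least $|X|-(d-2)=a$ vertices in $X$. Likewise it has at least $a$ vertices in $X'$, and at least $b$ in $F_0$. Its size is at least $k+1$.
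\end{proof}

The answer to a \gpis{} query on $\cH(\mathbf x,\mathbf y)$ is the OR of its answers on Alice's hyperedges and on Bob's. So the players can simulate the algorithm with at most $2Q$ bits of communication. Let $\Gamma$ be the $0/1$ matrix whose $(\mathbf x,\mathbf y)$ entry is $1$ exactly when $x_i\ne y_i$ for all $i$. By Observation~\ref{obs:hard}, the protocol computes $\Gamma$. The inputs with a given transcript form a rectangle, so $\Gamma$ is a sum of at most $2^{2Q}$ matrices of rank one (see~\cite{KN}).

On the other hand, $\Gamma$ is the $m$-th Kronecker power of the $s\times s$ matrix with zeros on the diagonal and ones elsewhere. The eigenvalues of the latter are $s-1$ and $-1$, and $s\ge2$. So $\Gamma$ has rank $s^m$ over the reals, and
\[
Q\ \ge\ \frac m2\log s\ \ge\ \frac m4\log n\ =\ \Omega_d(k^{d-1}\log n).
\]
Together with Proposition~\ref{pre:kd}, this proves~(i).
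\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower2}(ii)]
For a $k$-set $S\subseteq[n]$, let the hyperedges of $\cH_S$ be all the $d$-sets that meet $S$. Let $S'\ne S$ have size at most $k$. Its complement has at least $d$ vertices, one of which is in $S$, so the complement contains a hyperedge. Hence $S$ is the only correct output on $\cH_S$.

By averaging, some fixing of the random bits gives a deterministic algorithm that is correct on at least $\frac23\binom nk$ of these inputs. It has at most $2^Q$ possible outputs. Therefore
\[
Q\ \ge\ \log\binom nk-1\ \ge\ k\log(n/k)-1.
\]
Since $k\log k+1\le k^2\le k^d$, this gives $k\log n\le Q+k^d$. By Proposition~\ref{pre:kd}, $k^d\le3\,d!\,Q$. Hence $k^d+k\log n\le(6\,d!+1)\,Q$.
\end{proof}

\section{Conclusion}\label{sec:conc}

For every fixed $d\ge2$, the randomized \gpis{} query complexity is $\Theta_d(k^d)$ for \dhs{} and $\Theta_d(k^d+k\log n)$ for \hs. The deterministic complexity of both is $\Theta_d(k^d+k^{d-1}\log n)$. In particular, randomness saves at most a constant factor in finding a vertex cover with \bis{} queries. For $d\ge3$ and large $n$, it saves a factor of $\Theta_d(k^{d-2})$ in finding a hitting set.

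We leave two questions open. First, our constants do not match as functions of $d$, and it would be interesting to know whether $2^{\Oh(d)}\binom{k+d}{d}$ randomized queries suffice for \dhs. Second, our algorithms are highly adaptive, whereas the $\tOh_d(k^{2d^2})$-query algorithm of~\cite{BGKMS} is non-adaptive. We do not know whether $\Oh_d(k^d)$ queries suffice with a bounded number of rounds.

\begin{thebibliography}{99}

\bibitem{AbuKhzam}
F.~N. Abu-Khzam.
A kernelization algorithm for $d$-Hitting Set.
\emph{Journal of Computer and System Sciences}, 76(7), 2010.

\bibitem{AYZ}
N.~Alon, R.~Yuster and U.~Zwick.
Color-coding.
\emph{Journal of the ACM}, 42(4), 1995.

\bibitem{BHRRS}
P.~Beame, S.~Har-Peled, S.~Natarajan Ramamoorthy, C.~Rashtchian and M.~Sinha.
Edge estimation with independent set oracles.
\emph{ACM Transactions on Algorithms}, 16(4), 2020.

\bibitem{BGKMS}
A.~Bishnu, A.~Ghosh, S.~Kolay, G.~Mishra and S.~Saurabh.
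Almost optimal query algorithm for hitting set using a subset query.
\emph{Journal of Computer and System Sciences}, 2023. arXiv:1807.06272. Preliminary version in ISAAC 2018.

\bibitem{Bollobas}
B.~Bollob\'as.
On generalized graphs.
\emph{Acta Mathematica Academiae Scientiarum Hungaricae}, 16, 1965.

\bibitem{CDGM}
D.~Chanda, B.~D. Das, A.~Ghosh and G.~Mishra.
Power of conditional sampling on hypergraphs.
arXiv:2610.23364, 2026.

\bibitem{CCEHMMV}
R.~Chitnis, G.~Cormode, H.~Esfandiari, M.~Hajiaghayi, A.~McGregor, M.~Monemizadeh and S.~Vorotnikova.
Kernelization via sampling with applications to finding matchings and related problems in dynamic graph streams.
In \emph{SODA}, 2016.

\bibitem{book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DLM}
H.~Dell, J.~Lapinskas and K.~Meeks.
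Approximately counting and sampling small witnesses using a colorful decision oracle.
\emph{SIAM Journal on Computing}, 51(4), 2022.

\bibitem{DGS}
G.~Demange, D.~Gale and M.~Sotomayor.
Multi-item auctions.
\emph{Journal of Political Economy}, 94(4), 1986.

\bibitem{EdenR}
T.~Eden and W.~Rosenbaum.
Lower bounds for approximating graph parameters via communication complexity.
In \emph{APPROX/RANDOM}, 2018.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{Journal of the London Mathematical Society}, 35, 1960.

\bibitem{GM}
E.~N. Gilbert and E.~F. Moore.
Variable-length binary encodings.
\emph{Bell System Technical Journal}, 38(4), 1959.

\bibitem{GLS}
M.~Gonen, M.~Langberg and A.~Sprintson.
Group testing on general set-systems.
arXiv:2202.04988, 2022.

\bibitem{IY}
K.~Iwama and Y.~Yoshida.
Parameterized testability.
\emph{ACM Transactions on Computation Theory}, 9(4), 2018.

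\bibitem{KN}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem{RT}
D.~Ron and G.~Tsur.
The power of an example: hidden set size approximation using group queries and conditional sampling.
\emph{ACM Transactions on Computation Theory}, 8(4), 2016.

\bibitem{SX}
Z.~Sheng and M.~Xiao.
A near-linear element-kernel for $d$-Hitting Set.
arXiv:2609.06512, 2026.

\bibitem{TM}
T.~Terao and R.~Mori.
Parameterized quantum query algorithms for graph problems.
arXiv:2408.03864, 2024.

\bibitem{Vorobyev}
I.~Vorobyev.
Note on generalized group testing.
arXiv:2211.04264, 2022.

\end{thebibliography}

\end{document}
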